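\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand\Pic{{\mathrm{Pic}}}
\newcommand\NS{{\mathrm{NS}}}
\newcommand\Eff{{\mathrm{Eff}}}
\newcommand\Nef{{\mathrm{Nef}}}
\newcommand\Cox{{\mathrm{Cox}}}
\newcommand\SAmp{{\mathrm{SAmp}}}
\newcommand\Tors{{\mathrm{Tors}}}
\newcommand\Sym{{\mathrm{Sym}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\Ext{{\mathrm{Ext}}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\cT{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Very general Godeaux surfaces]{Very general Godeaux surfaces with torsion\\ are not Mori dream spaces}
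\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a very general numerical Godeaux surface with nontrivial torsion carries a divisor of self-intersection zero which has positive degree on every curve. The same holds on a component of the moduli space of torsion free Godeaux surfaces. Hence the effective cones of these surfaces are not closed, their nef cones are not polyhedral, and their Cox rings are not finitely generated. We also prove that the classical Godeaux surface is not a Mori dream space, which answers a question of Keum and Lee.
\end{abstract}
\maketitle

\section{Introduction}

A smooth projective surface with $q=0$ is a Mori dream space in the sense of Hu and Keel \cite{HK} if and only if its effective cone is rational polyhedral and all its nef divisors are semiample \cite{AHL}. Del Pezzo surfaces are the basic examples. Minimal surfaces of general type with $p_g=0$ have the same Hodge numbers as del Pezzo surfaces, and Keum and Lee \cite{KL} asked how far the analogy goes.

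\begin{question}\cite[Question 1.1]{KL}\label{question}
Which minimal surfaces of general type with $p_g=0$ have a rational polyhedral effective cone? On which of them is every nef divisor semiample? Which of them have a finitely generated Cox ring?
\end{question}

They found Mori dream surfaces for every $2\le K^2\le 9$. Several of their families, such as the primary Burniat surfaces, fill whole components of the moduli space. Frapporti and Lee \cite{FL} then treated the fake quadrics isogenous to a product of mixed type. In the opposite direction, Cascini, Catanese, Chen and Keum \cite{CCCK} showed that fake quadrics of Shavel type, which are rigid and have Picard number two, are not Mori dream spaces.

The case $K^2=1$, that of \emph{numerical Godeaux surfaces}, was left open in \cite{KL}. These surfaces have Picard number $9$, and every component of their moduli space has dimension at least $8$. The torsion subgroup of the Picard group is cyclic of order $d\le 5$ \cite{Miyaoka, Reid}. Let $\mathcal M_d$ be the corresponding part of the moduli space. It is irreducible for $d=3,4,5$ by Reid \cite{Reid}, and for $d=2$ by Dias and Rito \cite{DR}. Reid conjectured that $\mathcal M_1$ is irreducible too.

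Mumford found a divisor on a ruled surface which is positive on all curves but is not ample \cite[Chapter I, \S 10]{Hartshorne}. Our main result is that such divisors occur on Godeaux surfaces of every torsion type, and that they occur generically.

\begin{theorem}\label{Main}
For each $d\in\{1,2,3,4,5\}$ there is an irreducible component $\mathcal M_d^\circ$ of $\mathcal M_d$ whose very general member $X$ carries a divisor $F$ such that
$$F^2=0,\qquad K_X\cdot F=2,\qquad F\cdot\Gamma>0\ \text{ for every curve }\Gamma\subset X.$$
\end{theorem}

Since $\mathcal M_d^\circ=\mathcal M_d$ for $d\ge2$, this settles all three parts of Question \ref{question} at the very general point of these moduli spaces.

\begin{corollary}\label{cor}
Let $X$ be a very general numerical Godeaux surface with torsion $\ZZ/d\ZZ$, where $2\le d\le5$, or a very general member of $\mathcal M_1^\circ$. Then
\begin{enumerate}
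\item $\Eff(X)$ is not closed, and neither $\overline{\Eff(X)}$ nor $\Nef(X)$ is polyhedral;
\item $\Nef(X)\ne\SAmp(X)$;
\item $\Cox(X)$ is not finitely generated.
\end{enumerate}
\end{corollary}

A statement about very general surfaces does not decide any particular one. Keum and Lee singled out the classical Godeaux surface, the free quotient of the Fermat quintic by $\ZZ/5\ZZ$, and asked whether it is a Mori dream space \cite[\S 7.2]{KL}. A separate and shorter argument answers this.

\begin{theorem}\label{classical}
The closure of the effective cone of the classical Godeaux surface is not polyhedral. In particular, this surface is not a Mori dream space.
\end{theorem}

We prove Theorem \ref{Main} by degeneration. Franciosi, Pardini and Rollenske \cite{FPR} studied non-normal stable Godeaux surfaces obtained from the symmetric square of an elliptic curve by gluing a curve of genus two to itself. Fantechi, Franciosi and Pardini \cite{FFP} proved that the semi-smooth ones are smoothable. We use their surfaces with one change: before gluing, we blow up a very general point of the genus two curve. The invariants of the smoothing are unchanged, but the glued surface acquires a nef line bundle of square zero which has degree zero on only three curves. No union of these curves is compatible with the gluing, so the line bundle becomes positive on all curves after smoothing.

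Section 2 contains preliminaries. We construct the glued surfaces in Section 3 and smooth them in Section 4. The deformation argument is parallel to \cite{FFP}; we give it in full because we need control of the total space. Theorem \ref{classical} is proved in Section 5.

\medskip

{\bf Notations.} We work over $\CC$. A curve on a surface is irreducible and reduced. We write $\sim$ for linear and $\equiv$ for numerical equivalence. The cones $\Eff(X)$, $\Nef(X)$ and $\SAmp(X)$ are spanned in $\NS(X)_{\mathbb R}$ by the effective, nef and semiample divisors. A property holds at a very general point if it holds outside countably many proper closed subvarieties. We denote by $\Delta$ a small disc centered at $0\in\CC$.

\section{Preliminaries}

\subsection{Polyhedral cones}

The following lemma is known. See \cite[Proposition 1.1]{AL} for (1), and \cite{FPP} for (2) and its applications to Mori dream surfaces.

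\begin{lemma}\label{poly}
Let $X$ be a smooth projective surface with Picard number $\rho\ge3$ such that $\overline{\Eff(X)}$ is polyhedral.
\begin{enumerate}
\item $\Eff(X)$ is closed.
\item For any fibration of $X$ over a curve, the components of the fibers span a subspace of dimension $\rho-1$ in $\NS(X)_{\mathbb R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the closed positive cone, so that $\Nef(X)\subset Q\subset\overline{\Eff(X)}$. An extremal ray of $\overline{\Eff(X)}$ lies on at least two facets, while $Q$ has at most one supporting hyperplane at any nonzero point. Hence every extremal ray has negative square, and so is spanned by a curve \cite[Lemma 1.22]{KM}. This proves (1).

A fiber $F$ spans an extremal ray of $Q$, hence of $\Nef(X)$. By duality $F^\perp\cap\overline{\Eff(X)}$ is a facet. It is spanned by curves, and these lie in fibers.
\end{proof}

\begin{definition}
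A divisor $F$ on a smooth projective surface is a \emph{Mumford divisor} if $F^2=0$ and $F\cdot\Gamma>0$ for every curve $\Gamma$.
\end{definition}

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{Main}]
The Mumford divisor $F$ is nef, so it lies in $\overline{\Eff(X)}$. If it were numerically a positive combination of curves, we would have $F^2>0$. Thus $F\notin\Eff(X)$, and (1) follows from Lemma \ref{poly} and duality. In particular $F\notin\SAmp(X)$, which gives (2). Finally, if $\Cox(X)$ is finitely generated then $\Nef(X)=\SAmp(X)$ by \cite[Corollary 2.6]{AHL}. This gives (3).
\end{proof}

\subsection{Nef line bundles in families}

\begin{lemma}\label{family}
Let $\cX\to\Delta$ be a proper flat family of surfaces whose central fiber $X_0$ is integral and projective, with $H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$. Let $F_0$ be a nef line bundle on $X_0$. After shrinking $\Delta$, the family is projective and $F_0$ extends to $\cX$. For any extension, and all $t$ outside a countable set, the restriction $F_t$ to $X_t$ satisfies the following.
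\begin{enumerate}
\item $F_t$ is nef.
\item If $F_t$ has degree zero on some curve, then over a smaller disc there is an irreducible analytic surface $W\subset\cX$, mapping onto that disc, such that $F_0$ has degree zero on every curve in $W\cap X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the exponential sequence $\Pic(X_0)=H^2(X_0,\ZZ)$. The higher direct images of $\cO_\cX$ vanish near $0$, so the same sequence shows that each line bundle on $X_0$ extends over a neighborhood of $0$. Extending an ample one, we see that the family is projective.

The relative Hilbert scheme has countably many irreducible components, each proper over $\Delta$. We discard the images of those which do not map onto $\Delta$. Let $\Gamma\subset X_t$ be a curve, for one of the remaining $t$. In a component containing $[\Gamma]$, choose an analytic arc which is centered over $0$ and does not lie over $0$. It gives a flat family $\mathcal G$ of one-dimensional subschemes. The cycle of the central member is effective and has degree $F_t\cdot\Gamma$ with respect to $F_0$. This proves (1). If the degree is zero, then $F_0$ has degree zero on each component of that cycle, and we take for $W$ the image in $\cX$ of a two-dimensional component of $\mathcal G$.
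\end{proof}

\begin{lemma}\label{spread}
Suppose that a numerical Godeaux surface $X$ has a Mumford divisor $F$ with $K_X\cdot F=2$. Then so does a very general member of any irreducible component $\mathcal M$ of the moduli space containing $[X]$.
\end{lemma}
\begin{proof}
The variety $\mathcal M$ is defined over $\overline{\mathbb Q}$. Call a complex point generic if it lies on no proper closed subvariety defined over $\overline{\mathbb Q}$. The generic points form one orbit of $\mathrm{Aut}(\CC/\overline{\mathbb Q})$, and the property in question is invariant under conjugation. So it suffices to prove it for one generic point.

Choose an analytic arc in $\mathcal M$ centered at $[X]$ and passing through a generic point. All but countably many of its points are then generic. After a finite base change and a simultaneous resolution of rational double points, the arc is induced near its center by a smooth family with central fiber $X$. Since $F$ has positive degree on every curve of $X$, the surface $W$ of Lemma \ref{family} cannot exist. Hence $F_t$ is a Mumford divisor for very general $t$, and $K_{X_t}\cdot F_t=2$.
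\end{proof}

\section{Non-normal Godeaux surfaces}

Fix $d\in\{1,\dots,5\}$. The configurations in the first two subsections are those underlying the surfaces of \cite{FPR, FFP}. We construct them directly.

\subsection{Curves of genus two}

\begin{lemma}\label{curve}
There is a smooth curve $C$ of genus two whose Jacobian $(J,\theta)$ contains elliptic subgroups $A_2$ and $A_3$ with
$$\theta\cdot A_2=2,\qquad \theta\cdot A_3=3,\qquad A_2\cdot A_3=d.$$
\end{lemma}
\begin{proof}
Put $n=d(6-d)$. Let $J$ be the product of two elliptic curves without complex multiplication which are related by a cyclic isogeny of degree $n$. Then $\NS(J)=\ZZ^3$, with the two factors as the first two basis vectors and
$$(a,b,c)\cdot(a',b',c')=ab'+a'b-2ncc'.$$
We choose the following classes.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$ & $n$ & $\theta$ & $A_2$ & $A_3$\\ \hline
1 & 5 & $(2,3,1)$ & $(0,1,0)$ & $(1,0,0)$\\
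2 & 8 & $(3,3,1)$ & $(4,2,1)$ & $(1,0,0)$\\
3 & 9 & $(5,2,1)$ & $(1,0,0)$ & $(3,3,1)$\\
4 & 8 & $(3,3,1)$ & $(2,4,1)$ & $(1,0,0)$\\
5 & 5 & $(2,3,1)$ & $(4,5,2)$ & $(1,0,0)$\\ \hline
\end{tabular}
\end{center}
They have the required intersection numbers, and $\theta$ is ample with $\theta^2=2$. The classes $A_2$ and $A_3$ are primitive, isotropic and of positive degree, so they are classes of elliptic subgroups \cite{Kani}.

By Weil's theorem, $(J,\theta)$ is the Jacobian of a smooth curve unless there is an elliptic curve $G$ with $\theta\cdot G=1$. We exclude this using the refined Humbert invariant of \cite{Kani}. The Gram determinant of $\theta,A_2,A_3$ is $2n$, so these classes form a basis of $\NS(J)$. For $G=xA_2+yA_3+z\theta$ we have
$$(\theta\cdot G)^2-2G^2=\bigl(2x+(3-d)y\bigr)^2+ny^2,$$
and this is never equal to $1$.
\end{proof}

Put $D=J/A_2$ and $E=J/A_3$. Embedding $C$ in $J$ as a theta divisor, we obtain maps
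$$\gamma:C\to D,\qquad \pi:C\to E$$
of degrees $2$ and $3$. Let $\iota$ be the covering involution of $\gamma$; it has two fixed points. The subgroup $A_2'=\gamma^*\Pic^0(D)\subset J$ has $\theta\cdot A_2'=2$. Comparing degrees, we get
\begin{equation}\label{distinct}
A_3\ne A_2,\qquad A_3\neq A_2'.
\end{equation}
Let $dz$ be a nonzero holomorphic form on $E$, and let $\omega_+,\omega_-$ be a basis of $H^0(K_C)$ with $\iota^*\omega_\pm=\pm\omega_\pm$. Regarded as forms on $J$, the forms $\pi^*dz$, $\omega_+$ and $\omega_-$ vanish on $A_3$, $A_2$ and $A_2'$ respectively. So \eqref{distinct} says that
\begin{equation}\label{forms}
\pi^*dz\ \text{ is proportional to neither }\omega_+\text{ nor }\omega_-.
\end{equation}

\subsection{The symmetric square}

Let $S=\Sym^2E$, let $a:S\to E$ be the sum map, and let $f$ be the class of a fiber. For $x\in E$ let $H_x\subset S$ be the curve of pairs containing $x$. These curves are sections of $a$ with a common numerical class $H$, and
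$$H^2=H\cdot f=1,\qquad K_S\equiv-2H+f,\qquad H_x-H_y\sim a^*([x]-[y]).$$

\begin{lemma}
The curve $C$ embeds in $S$ so that $a|_C=\pi$ and $C\equiv3H-f$.
\end{lemma}
\begin{proof}
Write $\pi_*\cO_C=\cO_E\oplus V^\vee$, where $V$ has rank $2$ and degree $1$. By the structure theorem for triple covers \cite{Miranda}, $C$ embeds over $E$ in $\PP(V)$ with class $3\xi-f$, where $\xi$ is the tautological class and $\xi^2=1$. If $V$ were decomposable, there would be a section $\Gamma$ with $\xi\cdot\Gamma\le0$. Then $C\cdot\Gamma<0$, which is impossible. So $V$ is indecomposable, and $\PP(V)\cong S$ over $E$ by Atiyah's classification \cite{Atiyah}. Under this isomorphism $\xi\equiv H$.
\end{proof}

In particular $C^2=3$, $H\cdot C=2$ and $K_S+C\equiv H$.

\subsection{Blowing up a point}

Let $p=\{x,y\}$ be a very general point of $C\subset S$, and let $Y\to S$ be the blow-up of $p$, with exceptional curve $e$. We keep the notation $C$ for the strict transform of $C$, and $H$, $f$, $a$ for the pull-backs. On $Y$ we have
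\begin{equation}\label{numbers}
C^2=2,\qquad K_Y+C\equiv H.
\end{equation}
Let $\Sigma_x$, $\Sigma_y$ and $\Phi$ be the strict transforms of $H_x$, of $H_y$ and of the fiber through $p$. These three curves are pairwise disjoint, and $\Sigma_x\equiv\Sigma_y\equiv H-e$. Hence
$$L=\Sigma_x+\Sigma_y$$
is nef, with $L^2=0$ and $L\cdot H=L\cdot C=2$. The next proposition is the key to the proof of Theorem \ref{Main}.

\begin{proposition}\label{key}
For $p$ outside a countable subset of $C$, the following hold.
\begin{enumerate}
\item The only curves on $Y$ of $L$-degree zero are $\Sigma_x$, $\Sigma_y$ and $\Phi$.
\item If $G$ is a nonempty union of some of these three curves, then the set $G\cap C$ is not invariant under $\iota$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The pairs $\{x,y\}$ with $x-y$ torsion form a countable union of curves in $S$, each an image of $E$. None of them is $C$, so we may assume that $x-y$ is not torsion.

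Let $\Gamma$ be a curve with $L\cdot\Gamma=0$, different from $\Sigma_x$ and $\Sigma_y$. It is disjoint from both, so the line bundle
$$\cO_Y(\Sigma_x-\Sigma_y)=a^*\cO_E([x]-[y])$$
is trivial on $\Gamma$. If $\Gamma$ dominated $E$, taking norms would show that $x-y$ is torsion. So $\Gamma$ lies in a fiber of $a$. As $L\cdot f=L\cdot e=2$, we get $\Gamma=\Phi$.

(2) Write $\Sigma_x|_C=c_x$, $\Sigma_y|_C=c_y$ and $\Phi|_C=p'+p''$. Each fixed point of $\iota$ lies on one fiber of $a$ and on at most two of the curves $H_u$, and each of these curves meets $C$ in a finite set. After excluding finitely many $p$, we may therefore assume that none of $c_x,c_y,p',p''$ is fixed by $\iota$. We may also assume that $p'\ne p''$. The four points are then distinct.

If $G\cap C$ is invariant, it is thus a union of reduced fibers of $\gamma$. In particular it has an even number of points, so $G$ is one of
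$$\Phi,\qquad \Sigma_x+\Sigma_y,\qquad \Sigma_x+\Sigma_y+\Phi,$$
and the class of $G|_C$ lies in $\gamma^*\Pic(D)$. Since $H_x+H_y\sim2H_0+a^*([\pi(p)]-[0])$, we have
$$p'+p''\sim\pi^*[\pi(p)]-p,\qquad c_x+c_y\sim\pi^*[\pi(p)]-2p+\mathfrak c,$$
where $\mathfrak c$ does not depend on $p$. In the three cases, the class of $G|_C$ is therefore a constant plus
$$i\,\pi^*[\pi(p)]-jp,\qquad (i,j)=(1,1),\ (1,2),\ (2,3).$$
If this class lay in $\gamma^*\Pic(D)$ for infinitely many $p$, it would do so for all $p$. Then the endomorphism $i\pi^*\pi_*-j$ would map $J$ into $A_2'$. But on $A_3=\ker\pi_*$ it is multiplication by $-j\neq0$. This would give $A_3=A_2'$, contrary to \eqref{distinct}.
\end{proof}

From now on we fix such a point $p$.

\subsection{Gluing}

Let $Z$ be the pushout of $C\hookrightarrow Y$ and $\gamma:C\to D$. It exists as a scheme by \cite[Th\'eor\`eme 5.4]{Ferrand}. It is a proper integral surface with normalization $\nu:Y\to Z$ and singular locus $D$. Its local equation is $u^2=wv^2$ at the two branch points of $\gamma$, called the pinch points, and $uv=0$ at the other points of $D$.

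Thus $Z$ is a local complete intersection and $\nu^*\omega_Z=\omega_Y(C)$. A local section of $\omega_Z$ pulls back to a section of $\omega_Y(C)$ whose residue along $C$ is anti-invariant under $\iota$.

\begin{proposition}\label{Z}
The surface $Z$ has the following properties.
\begin{enumerate}
\item It is projective, and it has a line bundle $F_0$ with $\nu^*F_0\equiv L$.
\item Both $\omega_Z$ and $F_0$ are nef, and $\omega_Z^2=1$, $\omega_Z\cdot F_0=2$, $F_0^2=0$.
\item $H^1(\cO_Z)=H^2(\cO_Z)=0$.
\item $H_1(Z,\ZZ)$ has order $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A line bundle on $Y$ descends to $Z$ if its restriction to $C$ is pulled back from $D$ \cite[Th\'eor\`eme 2.2]{Ferrand}. Since $A_2\ne A_3$, we have
$$\pi^*\Pic^0(E)+\gamma^*\Pic^0(D)=\Pic^0(C).$$
Hence every line bundle on $Y$ of even degree on $C$ descends after a twist by an element of $a^*\Pic^0(E)$. We apply this to $L$ and to the square of an ample line bundle.

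(2) This follows from \eqref{numbers} and the properties of $L$.

(3) Consider the exact sequence
$$0\to\cO_Z\to\nu_*\cO_Y\to\gamma_*\cO_C/\cO_D\to0.$$
The last sheaf has no sections, and its first cohomology is the line $H^1(\cO_C)/\gamma^*H^1(\cO_D)$. By the complex conjugate of \eqref{forms}, the line $H^1(\cO_Y)=H^1(\cO_E)$ maps isomorphically onto it. Since $H^2(\cO_Y)=0$, the claim follows.

(4) By the Mayer--Vietoris sequence, $H_1(Z,\ZZ)$ is the cokernel of
$$H_1(C,\ZZ)\to H_1(E,\ZZ)\oplus H_1(D,\ZZ).$$
Its order is the degree of the isogeny $J\to E\times D$, which is $A_2\cdot A_3=d$.
\end{proof}

\section{Very general numerical Godeaux surfaces}

\subsection{Vanishing of the obstructions}

Let $T_Z=\mathcal Hom(\Omega_Z,\cO_Z)$ and $\cT^1=\mathcal Ext^1(\Omega_Z,\cO_Z)$. The restriction $\cT^1|_D$ is a line bundle on $D$, and the kernel of $\cT^1\to\cT^1|_D$ is supported at the pinch points.

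\begin{lemma}\label{T1}
The line bundle $\cT^1|_D$ has degree $4$.
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $C$ in $Y$, and let $R$ be the ramification divisor of $\gamma$. Both have degree $2$. The dual of $\cT^1|_D$ is locally generated by an equation of $Z$. On $C\setminus R$ there is a canonical isomorphism
$$\gamma^*(\cT^1|_D)^{-1}\cong N^{-1}\otimes\iota^*N^{-1},$$
which takes the equation $uv$ to $du\otimes dv$ \cite[\S 2]{Friedman}.

At a pinch point $u^2=wv^2$ the normalization is given by $u=sv$, $w=s^2$, and $s$ is a coordinate on $C$. For $s\ne0$ the equation factors as $(u+sv)(u-sv)$. Each factor restricts to $\pm2sv$ on the branch where the other vanishes. So the equation is taken to $-4s^2\,dv\otimes dv$. It follows that
$$\gamma^*(\cT^1|_D)\cong N\otimes\iota^*N\otimes\cO_C(2R),$$
which has degree $8$.
\end{proof}

\begin{lemma}\label{H2}
We have $H^2(T_Z)=0$.
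\end{lemma}
\begin{proof}
By Serre duality we must show that every homomorphism $\psi:T_Z\to\omega_Z$ is zero. Vector fields on $Y$ which vanish along $C$ preserve $\cO_Z$, so $\nu_*T_Y(-C)\subset T_Z$. By duality for the finite morphism $\nu$, the restriction of $\psi$ to this subsheaf is an element of
$$\Hom(T_Y(-C),\omega_Y)=H^0(Y,\Omega_Y(K_Y+C))=H^0(S,\Omega_S(K_S+C)).$$
The line bundle $\Omega_{S/E}(K_S+C)$ has degree $-1$ on the fibers of $a$, so it has no sections. Hence our element is $a^*dz\otimes h$ for some $h\in H^0(K_Y+C)$. In other words, $\psi(\delta)=(a^*dz)(\delta)\,h$ for every local vector field $\delta$ on $Z\setminus D$. Let $\eta\in H^0(K_C)$ be the residue of $h$.

Near a general point of $D$, the surface $Z$ is the product of a node and a disc in $D$. Choose a coordinate $w$ on that disc with $\gamma^*dw=\omega_+$. Then $\partial/\partial w$ is a local section of $T_Z$, and the residue of $\psi(\partial/\partial w)$ on both branches is
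$$\frac{\pi^*dz}{\omega_+}\,\eta .$$
This residue must be anti-invariant. Hence so is the quadratic differential $\pi^*dz\cdot\eta$. The anti-invariant part of $H^0(2K_C)=\Sym^2H^0(K_C)$ is spanned by $\omega_+\omega_-$, so \eqref{forms} forces $\eta=0$. Therefore $h\in H^0(K_Y)=0$. Since $\omega_Z$ is torsion free, $\psi=0$.
\end{proof}

\subsection{Smoothing}

Put $B=\nu(\Sigma_x\cup\Sigma_y\cup\Phi)\subset Z$.

\begin{proposition}\label{smoothing}
There is a proper flat family $\cX\to\Delta$ with central fiber $Z$ such that $\cX$ is smooth at every point of $B$, and $X_t$ is a numerical Godeaux surface with torsion of order $d$ for very general $t$.
\end{proposition}
\begin{proof}
By Lemma \ref{T1}, $\cT^1|_D$ is very ample on the elliptic curve $D$. Since the kernel of $\cT^1\to\cT^1|_D$ has finite support, we have $H^1(\cT^1)=0$, and $H^0(\cT^1)\to H^0(\cT^1|_D)$ is surjective. As $Z$ is a reduced local complete intersection, $\mathcal Ext^2(\Omega_Z,\cO_Z)=0$. Lemma \ref{H2} and the local-to-global spectral sequence now show that $\Ext^2(\Omega_Z,\cO_Z)=0$, and that
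$$\Ext^1(\Omega_Z,\cO_Z)\to H^0(\cT^1|_D)$$
is surjective. In particular the semiuniversal deformation of $Z$ has a smooth base.

Choose a section $\sigma$ of $\cT^1|_D$ with four simple zeros, away from the pinch points and from the finite set $B\cap D$. Let $\cX\to\Delta$ be a deformation whose Kodaira--Spencer class maps to $\sigma$. Near a point of $D$ it has an equation $\varphi=tg$, where $\varphi$ is an equation of $Z$ and $g|_D$ represents $\sigma$. If $g$ is a unit, we absorb it into $u$ and $v$. Otherwise we take $g$ as the coordinate $w$. This gives the following local equations for $\cX$:
\begin{enumerate}
\item[(a)] $u^2-wv^2=t$ at the two pinch points;
\item[(b)] $uv=tw$ at the four zeros of $\sigma$;
\item[(c)] $uv=t$ at the remaining points of $D$.
\end{enumerate}
Hence $X_t$ is smooth for small $t\ne0$, and $\cX$ is singular only at the points (b), which are not on $B$.

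By Proposition \ref{Z} and semicontinuity, $X_t$ has $p_g=q=0$ and $K^2=1$. By Lemma \ref{family}, applied to $\omega_{\cX/\Delta}$, its canonical class is nef for very general $t$. So $X_t$ is a numerical Godeaux surface.

To compute the torsion, let $\Psi^i$ be the sheaves of nearby cycles on $Z$ with coefficients in $\ZZ/m\ZZ$. Their stalks are the cohomology groups of the Milnor fibers. All Milnor fibers are connected, so there is an exact sequence
$$0\to H^1(Z,\ZZ/m\ZZ)\to H^1(X_t,\ZZ/m\ZZ)\to H^0(Z,\Psi^1).$$
In case (a) the equation is weighted homogeneous, so the Milnor fiber is homotopy equivalent to the smooth surface $u^2-wv^2=1$. This surface is simply connected, because
$$(r,v)\mapsto(1+rv^2,\ v,\ 2r+r^2v^2)$$
embeds $\CC^2$ in it as a dense Zariski open subset. In case (b) the Milnor fiber is the star-shaped domain $|u|^2+|v|^2+|uv/t|^2<\epsilon$ in $\CC^2$.

Thus $\Psi^1$ is supported on $D$, has zero stalk at the points (a) and (b), and is locally constant on the connected set of points (c). A global section vanishes near the points (a) and (b), hence everywhere. So $H^1(X_t,\ZZ/m\ZZ)\cong H^1(Z,\ZZ/m\ZZ)$ for every $m$. By Proposition \ref{Z}(4), $H_1(X_t,\ZZ)$ has order $d$, and so has its dual group $\Tors\,\Pic(X_t)$.
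\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Take the family of Proposition \ref{smoothing}, and extend $F_0$ to it by Lemma \ref{family}. For very general $t$ we obtain a nef line bundle $F_t$ on $X_t$ with $F_t^2=0$ and $K_{X_t}\cdot F_t=2$.

Suppose that $F_t$ has degree zero on some curve, and let $W\subset\cX$ be the surface given by Lemma \ref{family}(2). The set $W\cap Z$ is nonempty and of pure dimension one. By Proposition \ref{key}(1) it is contained in $B$. Since $\cX$ is smooth along $B$, the divisor $W$ is Cartier in a neighborhood of $Z$. Therefore
$$G=\nu^{-1}(W\cap Z)$$
is the support of a nonzero effective Cartier divisor on $Y$. In particular it has no isolated points, so it is a nonempty union of some of the curves $\Sigma_x,\Sigma_y,\Phi$.

On the other hand, $G$ is a full preimage under $\nu$, and $\nu\circ\iota=\nu$ on $C$. So $G\cap C$ is invariant under $\iota$. This contradicts Proposition \ref{key}(2).

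Hence $F_t$ is a Mumford divisor. We let $\mathcal M_d^\circ$ be an irreducible component of $\mathcal M_d$ containing $[X_t]$, and apply Lemma \ref{spread}. \qed

\section{The classical Godeaux surface}

Let $\widetilde X\subset\PP^3$ be the quintic $x_0^5+x_1^5+x_2^5+x_3^5=0$, and let $\zeta$ be a primitive fifth root of unity. The automorphism $g=\mathrm{diag}(1,\zeta,\zeta^2,\zeta^3)$ generates a group acting freely on $\widetilde X$, and the classical Godeaux surface is $X=\widetilde X/\langle g\rangle$. Its canonical class $K$ is ample and pulls back to the hyperplane class. Moreover $\pi_1(X)=\ZZ/5\ZZ$, the Picard number is $9$, and the topological Euler number is $\chi_{top}(X)=11$.

We use a genus two pencil of the kind which appears on Godeaux surfaces with an involution (cf. \cite{CCM, DW}). We need to know five of its fibers, so we construct it explicitly.

\begin{lemma}\label{pencil}
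There is a genus two fibration $X\to\PP^1$ with at least five fibers which are reduced irreducible rational curves.
\end{lemma}
\begin{proof}
On the plane $x_0+x_1+x_2+x_3=0$, Newton's identities give
$$\sum x_i^5=-\frac52(x_0+x_1)(x_0+x_2)(x_1+x_2)\sum x_i^2.$$
So this plane cuts $\widetilde X$ in a smooth conic and the three lines
\begin{gather*}
\ell_1=\{x_0+x_1=x_2+x_3=0\},\qquad \ell_2=\{x_0+x_2=x_1+x_3=0\},\\
\ell_3=\{x_0+x_3=x_1+x_2=0\}.
\end{gather*}
None of these four curves is preserved by $g$. They therefore map birationally onto curves $Q_0,L_1,L_2,L_3$ in $X$, and
$$Q_0+L_1+L_2+L_3\equiv5K.$$
The five translates of each $\ell_i$ are disjoint. Hence $L_i$ is a smooth rational curve with $K\cdot L_i=1$ and $L_i^2=-3$. The line $\ell_1$ meets $g^k\ell_2$ at $(1:-1:-\zeta^{2k}:\zeta^{2k})$ for every $k$, so $L_1\cdot L_2=5$. Thus $L_1+L_2-2K$ is orthogonal to $K$ and has square zero. By the Hodge index theorem $L_1+L_2\equiv2K$, and we obtain
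$$Q_0\equiv3K-L_3,\qquad Q_0^2=0,\qquad K\cdot Q_0=2.$$

The automorphism $\mathrm{diag}(1,\zeta,\zeta,1)$ descends to $X$ and preserves $L_3$. It moves our plane through the five planes $x_0+x_3+\zeta^j(x_1+x_2)=0$, which lie in different orbits of $g$. So it moves $Q_0$ through five distinct rational curves $Q_0,\dots,Q_4$, all numerically equivalent to $3K-L_3$. They are pairwise disjoint.

Since $q(X)=0$, we have $mQ_0\sim mQ_1$ for some $m>0$. The Stein factorization of this pencil is a fibration $X\to\PP^1$. By Zariski's lemma each $Q_j$ is the support of a fiber, and these five fibers have the same multiplicity $\mu$. The group $\pi_1(X)$ surjects onto the orbifold fundamental group of the base, hence onto $(\ZZ/\mu\ZZ)^4$. So $\mu=1$, and the fibers have genus two by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Let $X_s$ be the fibers of this fibration. By \cite[III.11.4 and III.11.5]{BHPV},
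$$\sum_{s\in\PP^1}\bigl(\chi_{top}(X_s)+2\bigr)=\chi_{top}(X)+4=15,$$
and every singular fiber contributes at least $1$ to the sum. An irreducible rational curve of arithmetic genus two has nonnegative Euler number. So the five fibers of Lemma \ref{pencil} contribute at least $10$, and there are at most five reducible fibers.

Since $K$ is ample and $K\cdot X_s=2$, each fiber has at most two components. The components of the fibers therefore span a subspace of dimension at most $1+5=6$ in $\NS(X)_{\mathbb R}$. This is less than $8$, so $\overline{\Eff(X)}$ is not polyhedral by Lemma \ref{poly}(2).
\end{proof}

\section{Discussions}

\subsection{The Mori dream locus}

By Corollary \ref{cor}, the Mori dream surfaces in $\mathcal M_2,\dots,\mathcal M_5$ and $\mathcal M_1^\circ$ lie in a countable union of proper closed subvarieties. We have not determined this locus, so our results do not complete the classification proposed in \cite[Problem 1.3]{KL}, even for $K^2=1$. In the torsion free case they cover one component of the moduli space, which is all of $\mathcal M_1$ if Reid's conjecture holds. By Lemma \ref{spread}, one surface with a divisor as in Theorem \ref{Main} would suffice to treat any other component.

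\subsection{Negative curves}

The ray of a Mumford divisor lies on the boundary of both the nef cone and the pseudoeffective cone, and no curve is orthogonal to it. Every isotropic ray with no effective multiple would behave in this way if the following question had a positive answer.

\begin{question}
Is a very general numerical Godeaux surface free of negative curves? Equivalently, is its nef cone the whole positive cone?
\end{question}

We do not know the answer. The proof of bounded negativity in \cite[\S 6]{KL} rests on the polyhedrality of the effective cone, so it cannot apply to these surfaces, and our arguments do not decide that conjecture for them.

\end{document}
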